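\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{ex}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title{A short proof of the local repulsion estimates for planar Gaussian critical points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ladgham and Lachi\`eze-Rey showed that, for a smooth stationary isotropic Gaussian field in the plane, the numbers of critical points, extrema and saddles in a disc of small radius $\rho$ have second factorial moments of orders $\rho^4$, $\rho^7$ and $\rho^7|\ln\rho|$, and they found all possible values of the repulsion factor. We give a short proof of their theorem, based on an exact formula for the Hessians at two critical points and on one change of variables. The argument has no remainder terms to control and no special case for random waves. It yields asymptotic equivalents in place of two-sided bounds.

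\smallskip
\noindent{\bf Key words:} Gaussian random fields; critical points; Kac-Rice formula; divided differences; repulsion.

\smallskip
\noindent{\bf AMS Classification:} 60G60, 60G15.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about pairs of nearby critical points of a smooth stationary isotropic Gaussian field on $\R^2$. The frequency of such pairs determines whether the critical points, which serve as a point process model in spatial statistics \cite{CCW}, cluster or avoid each other at small scales. If a stationary point process has $\N_\rho$ points in a disc of radius $\rho$, its \emph{local repulsion factor} is
\[
\mathsf R=\lim_{\rho\to0}\frac{\E[\N_\rho(\N_\rho-1)]}{\E[\N_\rho]^2}.
\]
A Poisson process has $\mathsf R=1$, and smaller values indicate repulsion.

Beliaev, Cammarota and Wigman computed the leading term of the numerator for the critical points of the random plane wave \cite{BCW19}, then of general isotropic fields \cite{BCW20}. Aza\"is and Delmas \cite{AD} treated every dimension. For pairs of points of the same type, these works give upper bounds. The exact orders, $\rho^7$ for extrema and $\rho^7|\ln\rho|$ for saddles, are due to Ladgham and Lachi\`eze-Rey \cite{LL}, whose theorem also states that the factor of the full critical process ranges over $[\frac1{8\sqrt3},\infty)$.

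Our aim is a simpler proof of that theorem. At two critical points a distance $2r$ apart, the Hessian determinants are \emph{exactly} $r^2\big(Q\pm(ab/r+rP)\big)$, where $a,b$ are Gaussian variables and $P,Q$ are quadratic in Gaussian variables, all of which converge as $r\to0$. The two determinants can therefore share a sign only when $(a,b)$ lies in a thin region between hyperbolas. Once $t=ab/r$ is taken as a variable of integration, both orders of magnitude follow by dominated convergence, together with their constants. Apart from standard properties of Gaussian fields, the only result we quote is the Kac-Rice formula.

Section \ref{sec:tools} fixes the setting and Section \ref{sec:KR} recalls the Kac-Rice formula. The intensity of critical points is computed in Section \ref{sec:first}. The theorem is stated and compared with earlier work in Section \ref{sec:second}, and proved in Section \ref{sec:proofs}.

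\section{Assumptions and tools}\label{sec:tools}

Let $\psi:\R^2\to\R$ be a centred stationary isotropic Gaussian field, with covariance
\[
\E[\psi(z)\psi(0)]=\Gamma(z)=\sigma(|z|^2)=\int_{\R^2}e^{i\xi\cdot z}F(d\xi),
\]
and let $m_k=\int|\xi|^kF(d\xi)$ be the moments of its spectral measure $F$.

\begin{assumption}\label{ass}
The field is not constant and $\Gamma$ is of class $\mathcal C^8$. Equivalently, $0<m_8<\infty$.
\end{assumption}

This assumption is in force throughout. It makes $z\mapsto\psi(z)$ a $\mathcal C^4$ map into $L^2(\mathbb P)$, and by Kolmogorov's criterion we may take the paths to be $\mathcal C^3$ (see \cite[Chapter 1]{AW}). Subscripts denote partial derivatives, as in $\psi_{112}=\partial_1^2\partial_2\psi$, taken at the origin when no point is specified. Those of order four are understood in $L^2$.

Let $H_\psi$ be the Hessian of $\psi$. Every critical point is said to have type $c$. It has type $e$ (extremum) if $\det H_\psi>0$, and type $s$ (saddle) if $\det H_\psi<0$. We write $\N^\tau_\rho$ for the number of points of type $\tau$ in the open disc $B_\rho$ of radius $\rho$ about $0$. Finally $u_+=\max(u,0)$, $\phi_V$ is the density of a random vector $V$, and $C$ is a constant whose value may change.

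\subsection{Dependency structure}

Averaging over rotations gives $\sigma(u)=\int J_0(|\xi|\sqrt u)F(d\xi)$, with $J_0$ the Bessel function, so $\sigma^{(k)}(0)=(-1)^km_{2k}/(4^kk!)$ for $k\le4$. We set
\begin{equation}\label{eq:q}
\eta=-\sigma'(0)=\frac{m_2}{4},\quad \mu=\sigma''(0)=\frac{m_4}{32},\quad \nu=-\sigma'''(0)=\frac{m_6}{384},\quad q=\frac{m_2m_6}{m_4^2}=\frac{3\eta\nu}{2\mu^2}.
\end{equation}
These numbers are positive, and $q\ge1$ by the Cauchy-Schwarz inequality.

For multi-indices of length at most four, $\E[\partial^\alpha\psi\,\partial^\beta\psi]=(-1)^{|\beta|}\partial^{\alpha+\beta}\Gamma(0)$. Expanding $\sigma(z_1^2+z_2^2)$ gives
\begin{equation}\label{eq:cov}
\E[\partial^\alpha\psi\,\partial^\beta\psi]=
\begin{cases}
(-1)^{|\beta|}\,\dfrac{(2i)!\,(2j)!}{i!\,j!}\,\sigma^{(i+j)}(0)&\text{if }\alpha+\beta=(2i,2j),\\[2mm]
0&\text{if $\alpha+\beta$ has an odd entry.}
\end{cases}
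\end{equation}
In particular $\psi_1,\psi_2,\psi_{11},\psi_{12}$ are independent, with variances $2\eta,2\eta,12\mu,4\mu$.

\begin{ex}\label{ex:wave}
Let $U_k$ be the uniform probability on the circle $\{|\xi|=k\}$, $k>0$. The field with $F=U_k$ is the \emph{Gaussian random wave}. Following \cite{LL}, we call $\psi$ a \emph{shifted Gaussian random wave} if $F=u\delta_0+vU_k$ with $u\ge0$ and $v>0$. Such a field is a multiple of a random wave plus an independent Gaussian constant.
\end{ex}

\section{The Kac-Rice formula}\label{sec:KR}

\begin{theorem}[{\cite[Theorems 6.2, 6.4 and Proposition 6.5]{AW}}]\label{thm:KR}
Let $W\subset\R^n$ be open, and let $Z:W\to\R^n$ be a Gaussian field with $\mathcal C^2$ paths such that every $Z(u)$ is non-degenerate. Almost surely $\det Z'\ne0$ at all zeros of $Z$, and for each open set $O$ of $n\times n$ matrices,
\[
\E\,\#\{u\in W:Z(u)=0,\ Z'(u)\in O\}=\int_W\phi_{Z(u)}(0)\,\E\big[|\det Z'(u)|\,\ind_O(Z'(u))\,\big|\,Z(u)=0\big]\,du.
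\]
\end{theorem}

In \cite{AW} the weighted formula is written for compact subsets of $W$ and bounded continuous weights. The form above follows by monotone convergence.

To count pairs, take $Z(z,w)=(\nabla\psi(z),\nabla\psi(w))$ for $z\ne w$ in $B_\rho$. We check in Section \ref{sec:cond} that this vector is non-degenerate when $\rho$ is small. A rigid motion sends $z,w$ to the points $z_\pm=(\pm r,0)$, where $r=|z-w|/2$. Hence, for $\tau\in\{c,e,s\}$,
\begin{equation}\label{eq:KR}
\E[\N^\tau_\rho(\N^\tau_\rho-1)]=\iint_{B_\rho\times B_\rho}K^\tau\Big(\frac{|z-w|}2\Big)\,dz\,dw,
\end{equation}
where
\[
K^\tau(r)=\phi_{Z(z_+,z_-)}(0)\;\E\Big[|\det H_\psi(z_+)\det H_\psi(z_-)|\,\ind_{\{z_+,z_-\text{ have type }\tau\}}\,\Big|\,Z(z_+,z_-)=0\Big].
\]

\section{First order}\label{sec:first}

\begin{proposition}\label{prop:first}
We have $\E[\N^c_\rho]=\lambda_c|B_\rho|$, where $\lambda_c=\dfrac{4\mu}{\sqrt3\,\pi\eta}$.
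\end{proposition}

\begin{proof}
By \eqref{eq:cov}, $\nabla\psi(0)$ and $H_\psi(0)$ are independent, so Theorem \ref{thm:KR} for $\nabla\psi$ gives the intensity $\E|\det H_\psi(0)|/(4\pi\eta)$. Write
\[
\det H_\psi(0)=\Big(\frac{\psi_{11}+\psi_{22}}2\Big)^2-\Big(\frac{\psi_{11}-\psi_{22}}2\Big)^2-\psi_{12}^2 .
\]
The three variables being squared are independent, with variances $8\mu,4\mu,4\mu$. The determinant thus has the law of $8\mu(N^2-\mathcal E)$, with $N$ standard normal and $\mathcal E$ an independent exponential variable of mean $1$. As $N^2-\mathcal E$ is centred,
$\E|N^2-\mathcal E|=2\E(\mathcal E-N^2)_+=2\E e^{-N^2}=2/\sqrt3$.
\end{proof}

\section{Second order}\label{sec:second}

Here is the main theorem of \cite{LL}, with its two-sided bounds for extrema and saddles sharpened to equivalents. The symbol $\sim$ means that the ratio of the two sides tends to $1$.

\begin{theorem}\label{thm:main}
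Under Assumption \ref{ass}, the critical points have repulsion factor
\[
\mathsf R_c=\frac{\sqrt3}{8}\left(5\,\frac{\sigma'''(0)\sigma'(0)}{\sigma''(0)^2}-3\right)=\frac{10q-9}{8\sqrt3},
\]
that is, as $\rho\to0$,
\begin{equation}\label{eq:cc}
\E[\N^c_\rho(\N^c_\rho-1)]\sim\mathsf R_c\lambda_c^2|B_\rho|^2 .
\end{equation}
The set of possible values of $\mathsf R_c$ is $[\frac1{8\sqrt3},\infty)$, and the minimum is attained exactly by the shifted Gaussian random waves. Moreover, there are $C_e,C_s\in(0,\infty)$, depending on the law of $\psi$, such that
\begin{align}
\E[\N^e_\rho(\N^e_\rho-1)]&\sim C_e\,\rho^7,\label{eq:ee}\\
\E[\N^s_\rho(\N^s_\rho-1)]&\sim C_s\,\rho^7|\ln\rho|,\label{eq:ss}\\
\E[\N^e_\rho\N^s_\rho]&\sim\tfrac12\,\mathsf R_c\lambda_c^2|B_\rho|^2.\label{eq:es}
\end{align}
\end{theorem}

Formulas for $C_e$ and $C_s$ are given in Section \ref{sec:same}.

\begin{remark}
We have corrected two misprints in the arXiv version of \cite{LL}, to which our numbering refers. First, its Theorem 5.1 omits the factor $\frac12$ in \eqref{eq:es}. The factor does appear in the proof given there, and it cannot be dropped because $2\N^e_\rho\N^s_\rho\le\N^c_\rho(\N^c_\rho-1)$. Second, its Assumption 2.1 reads $\Gamma\in\mathcal C^{4+\beta}$, which would not even make $\sigma'''(0)$ finite. The hypothesis announced in its text and used in its proofs is that the \emph{paths} are $\mathcal C^{4+\alpha}$. That hypothesis implies Assumption \ref{ass}, since Gaussian difference quotients that converge almost surely also converge in $L^2$.
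\end{remark}

\begin{ex}\label{ex:two}
For $k\ge1$, the measure $F=U_1+k^{-4}U_k$ has $m_2=1+k^{-2}$, $m_4=2$ and $m_6=1+k^2$. Hence $q=\frac14(k+k^{-1})^2$, which takes every value in $[1,\infty)$.
\end{ex}

\subsection{Discussion and related literature}

Several of our ingredients are borrowed. The use of divided differences to remove the degeneracy of a Kac-Rice density goes back at least to Cuzick \cite{Cuz}; see \cite{GS} for the multivariate theory. The vector $Y_r$ below is that of \cite{LL}, and at $r=0$ our $ab$ and $Q$ are the Taylor coefficients called $A_1$ and $B_0$ there. Also from \cite{LL} are the Cauchy-Schwarz argument for the minimum of $\mathsf R_c$, and the observation that the sign of the term $-\psi_{112}^2$ in $B_0$ rules out a logarithm for extrema. Klein and Agam \cite{KA} rescaled the sum and the difference of the two Hessians by powers of $r$, in a formal computation predicting a pair correlation of order $r^3$ for minima. The decomposition used in Proposition \ref{prop:first} is classical and can be found in the same paper.

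What changes is the proof of \eqref{eq:ee} and \eqref{eq:ss}, which is the bulk of the work. In \cite{BCW19,BCW20} a $6\times6$ conditional covariance matrix is diagonalised and expanded in $r$, leading to the upper bound $O(r^3|\ln r|)$ for $K^e$ and $K^s$. In \cite{LL} the determinants are replaced by Taylor approximations. Justifying this inside the indicator functions takes H\"older bounds with Gaussian tails and small-ball estimates (Proposition 1 and Lemmas 3--5 there). Four one-sided bounds are then proved, using a classification of the linear relations between derivatives (Proposition 4 and Lemma 2 there) that sets random waves apart.

We need none of these steps. The identity \eqref{eq:det} has no remainder, and the indicators are absorbed into the continuous function \eqref{eq:type}. Only the two variables $a,b$ need a conditional density, and they always have one. The four bounds are replaced by Lemma \ref{lm:hyp}, a variant of the usual computation of the density of a product. To our knowledge, the equivalents \eqref{eq:ee} and \eqref{eq:ss} are new.

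\section{Proofs}\label{sec:proofs}

\subsection{Conditioning}\label{sec:cond}

For $r>0$ and a function $f$ on $\R^2$, put
\[
Mf=\frac{f(z_+)+f(z_-)}2,\qquad Df=\frac{f(z_+)-f(z_-)}{2r},\qquad\text{so that}\quad f(z_\pm)=Mf\pm rDf.
\]
Define $Y_r=(M\psi_1,M\psi_2,D\psi_1,D\psi_2)$ and $X_r=(a,b,c,a',b',c')$, where
\begin{align*}
a&=D\psi_{11},& b&=M\psi_{22},& c&=D\psi_{12},\\
a'&=\frac{M\psi_{11}-D\psi_1}{r^2},& b'&=D\psi_{22},& c'&=\frac{M\psi_{12}-D\psi_2}{r^2}.
\end{align*}
Taylor's formula in $L^2$ gives $M\psi_{1i}=\psi_{1i}+\frac{r^2}2\psi_{111i}+o(r^2)$ and $D\psi_i=\psi_{1i}+\frac{r^2}6\psi_{111i}+o(r^2)$. The Gaussian vector $(X_r,Y_r)$ therefore extends continuously in $L^2$ to $r=0$, with
\[
X_0=\big(\psi_{111},\ \psi_{22},\ \psi_{112},\ \tfrac13\psi_{1111},\ \psi_{122},\ \tfrac13\psi_{1112}\big),\qquad Y_0=(\psi_1,\psi_2,\psi_{11},\psi_{12}).
\]

Since $Y_0$ is non-degenerate, so is $Y_r$ for small $r$. The vector $Z(z_+,z_-)$ is the image of $Y_r$ under a linear map with Jacobian $(2r)^2$. Hence it is non-degenerate too, and
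\begin{equation}\label{eq:kappa}
\phi_{Z(z_+,z_-)}(0)=\frac{\kappa_r}{r^2},\qquad \kappa_r:=\frac{\phi_{Y_r}(0)}4\ \longrightarrow\ \kappa_0=\frac1{128\sqrt3\,\pi^2\eta\mu}.
\end{equation}
Conditioning on $Z(z_+,z_-)=0$ is the same as conditioning on $Y_r=0$. We write $\mathbb P^{(r)}$ and $\E^{(r)}$ for the latter, including when $r=0$.

When $Y_r=0$, the definitions say that
\[
H_\psi(z_\pm)=\begin{pmatrix}\pm ra+r^2a'&\pm rc+r^2c'\\ \pm rc+r^2c'&b\pm rb'\end{pmatrix}.
\]
Consequently
\begin{equation}\label{eq:det}
\det H_\psi(z_\pm)=r^2\Big[Q\pm\Big(\frac{ab}r+rP\Big)\Big],\qquad Q=ab'+a'b-c^2-r^2c'^2,\quad P=a'b'-2cc'.
\end{equation}

\subsection{Dependency of derivatives}

\begin{lemma}\label{lm:law}
Under $\mathbb P^{(0)}$, the components $(a,b')$, $(b,a')$ and $c$ of $X_0$ are independent, and
\[
\E^{(0)}[a^2]=\frac{8(10q-9)\mu^2}{\eta},\quad \E^{(0)}[b^2]=\frac{32\mu}3,\quad \E^{(0)}[c^2]=\frac{8(2q-1)\mu^2}{\eta},\quad \E^{(0)}[a'b]=\frac{16\nu}3 .
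\]
These four numbers are positive.
\end{lemma}

\begin{proof}
By \eqref{eq:cov}, the groups $(\psi_1,a,b')$, $(\psi_{11},b,a')$, $(\psi_2,c)$ and $(\psi_{12},c')$ are independent. Conditioning on $Y_0=0$ conditions each group on its first entry, so they remain independent. By regression and \eqref{eq:cov}, the four numbers are
\[
120\nu-\frac{(12\mu)^2}{2\eta},\qquad 12\mu-\frac{(4\mu)^2}{12\mu},\qquad 24\nu-\frac{(4\mu)^2}{2\eta},\qquad \frac13\Big(-24\nu+\frac{4\mu\cdot120\nu}{12\mu}\Big).
\]
Now use $\nu=2q\mu^2/(3\eta)$ and $q\ge1$.
\end{proof}

Thus $(Y_r,a,b)$ is non-degenerate at $r=0$, and by continuity on some interval $[0,r_0]$ with $0<r_0<1$. From now on $r\le r_0$. The density $p_r(x,y)$ of $(a,b)$ under $\mathbb P^{(r)}$ is then continuous in $(r,x,y)$, and at most $Ce^{-\delta(x^2+y^2)}$ for some $\delta>0$.

Let $V_r$ be either $Y_r$ or $(Y_r,a,b)$. By Gaussian regression,
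\begin{equation}\label{eq:reg}
\text{given $V_r=v$, the vector $X_r$ has the law of }\ T_rv+S_r\zeta,
\end{equation}
where $\zeta$ is standard Gaussian in $\R^6$ and the matrices $T_r,S_r$ are continuous in $r\in[0,r_0]$. Here $S_r$ is the positive semidefinite square root of the conditional covariance, and it is allowed to be singular.

\subsection{Proof of \eqref{eq:cc} in Theorem \ref{thm:main}, and the values of $\mathsf R_c$}

By \eqref{eq:kappa} and \eqref{eq:det},
\[
K^c(r)=\kappa_r\,\E^{(r)}\big|(ab+r^2P)^2-r^2Q^2\big| .
\]
We let $r\to0$, using \eqref{eq:reg}, dominated convergence and Lemma \ref{lm:law}:
\[
K^c(r)\longrightarrow\kappa_0\,\E^{(0)}[a^2]\,\E^{(0)}[b^2]=\frac{2(10q-9)\mu^2}{3\sqrt3\,\pi^2\eta^2}=\frac{10q-9}{8\sqrt3}\,\lambda_c^2 .
\]
With \eqref{eq:KR} and Proposition \ref{prop:first}, this proves \eqref{eq:cc} and the formula for $\mathsf R_c$.

Since $q\ge1$, we have $\mathsf R_c\ge\frac1{8\sqrt3}$, and every such value occurs by Example \ref{ex:two}. Equality in $m_4^2\le m_2m_6$ means that $|\xi|^3=k^2|\xi|$ holds $F$-almost everywhere for some $k>0$, that is, $F$ is carried by $\{0\}\cup\{|\xi|=k\}$. As $F$ is rotation invariant, this says exactly that $\psi$ is a shifted Gaussian random wave.

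\subsection{Proof of \eqref{eq:ee} and \eqref{eq:ss} in Theorem \ref{thm:main}}\label{sec:same}

Two numbers $Q\pm u$ are both positive if and only if $|u|<Q$, and both negative if and only if $|u|<-Q$. Set $Q_e=Q_+$ and $Q_s=(-Q)_+$. For $\tau\in\{e,s\}$, \eqref{eq:det} gives
\begin{equation}\label{eq:type}
|\det H_\psi(z_+)\det H_\psi(z_-)|\,\ind_{\{z_+,z_-\text{ have type }\tau\}}=r^4\Big(Q_\tau^2-\Big(\frac{ab}r+rP\Big)^2\Big)_+ .
\end{equation}
Conditioning further on $(a,b)$, we obtain
\begin{equation}\label{eq:KG}
K^\tau(r)=\kappa_r\,r^3\cdot\frac1r\iint_{\R^2} G^\tau_r\Big(x,y,\frac{xy}r\Big)\,dx\,dy,
\end{equation}
where
\[
G^\tau_r(x,y,t)=p_r(x,y)\;\E^{(r)}\Big[\big(Q_\tau^2-(t+rP)^2\big)_+\,\Big|\,a=x,\ b=y\Big].
\]

Integrals of this form are evaluated in Lemma \ref{lm:hyp} below, whose hypotheses we now check. The expression inside the expectation is continuous in $(r,t,X_r)$. It vanishes unless $|t|\le|P|+|Q|$, so it is at most
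\[
Q_\tau^2\ \frac{1+(|P|+|Q|)^2}{1+t^2}.
\]
By \eqref{eq:reg} and dominated convergence, $G^\tau_r(x,y,t)$ is continuous on $[0,r_0]\times\R^3$. Also by \eqref{eq:reg}, the conditional moments of $X_r$ grow polynomially in $(x,y)$, uniformly in $r$. The Gaussian decay of $p_r$ then gives
\begin{equation}\label{eq:dom}
0\le G^\tau_r(x,y,t)\le C\,\frac{e^{-|x|-|y|}}{1+t^2}.
\end{equation}
For extrema we can discard the two negative squares in $Q$, which gives $Q_e\le(|a|+|b|)(|a'|+|b'|)$. Therefore
\begin{equation}\label{eq:dome}
G^e_r(x,y,t)\le C\,(|x|+|y|)\,\frac{e^{-|x|-|y|}}{1+t^2}.
\end{equation}
The integrals in $t$ produced by Lemma \ref{lm:hyp} are computed from $\int_\R(u^2-t^2)_+\,dt=\frac43u^3$, $u\ge0$, and the independence in Lemma \ref{lm:law}.

\medskip\noindent\emph{Extrema.} Lemma \ref{lm:hyp}(i) shows that $K^e(r)/r^3$ has the finite limit
\[
k_e=\frac{4\kappa_0}3\left(\frac1{\sqrt{2\pi\E^{(0)}[b^2]}}\,\E^{(0)}\bigg[\frac{(ab'-c^2)_+^3}{|a|}\bigg]+\frac1{\sqrt{2\pi\E^{(0)}[a^2]}}\,\E^{(0)}\bigg[\frac{(a'b-c^2)_+^3}{|b|}\bigg]\right).
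\]
Since $\E^{(0)}[a'b]>0$ and $c$ is a centred Gaussian variable independent of $a'b$, we have $\mathbb P^{(0)}(a'b>c^2)>0$. Hence $k_e>0$.

\medskip\noindent\emph{Saddles.} When $r=a=b=0$ we have $Q_s=c^2$. Lemma \ref{lm:hyp}(ii) shows that $K^s(r)/(r^3|\ln r|)$ tends to
\[
k_s=\frac{8\kappa_0}3\,p_0(0,0)\,\E^{(0)}[c^6]=\frac{5(2q-1)^3}{\pi^3\sqrt{10q-9}}\Big(\frac\mu\eta\Big)^{7/2}>0 .
\]

Insert these two equivalents in \eqref{eq:KR} and rescale $B_\rho$ to $B_1$. This gives \eqref{eq:ee} and \eqref{eq:ss}, with
\[
C_\tau=\frac{k_\tau}8\iint_{B_1\times B_1}|z-w|^3\,dz\,dw,\qquad\tau\in\{e,s\}.
\]

\subsection{Proof of \eqref{eq:es} in Theorem \ref{thm:main}}

By Theorem \ref{thm:KR}, almost surely no critical point is degenerate. So $\N^c_\rho=\N^e_\rho+\N^s_\rho$, and
\[
2\N^e_\rho\N^s_\rho=\N^c_\rho(\N^c_\rho-1)-\N^e_\rho(\N^e_\rho-1)-\N^s_\rho(\N^s_\rho-1).
\]
The last two terms have expectation $o(\rho^4)$, so \eqref{eq:es} follows from \eqref{eq:cc}.

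\medskip

It remains to prove the calculus lemma used in Section \ref{sec:same}.

\begin{lemma}\label{lm:hyp}
Let $G_r(x,y,t)$ be continuous in $(r,x,y,t)\in[0,r_0]\times\R^3$ and satisfy the bound \eqref{eq:dom}. Put $I(r)=r^{-1}\iint_{\R^2} G_r(x,y,xy/r)\,dx\,dy$, and let $r\to0$.
\begin{itemize}
\item[(i)] If $G$ also satisfies the bound \eqref{eq:dome}, then
\[
I(r)\longrightarrow\iint_{\R^2}\big(G_0(x,0,t)+G_0(0,x,t)\big)\,dt\,\frac{dx}{|x|}<\infty .
\]
\item[(ii)] In all cases, $\displaystyle \frac{I(r)}{|\ln r|}\longrightarrow L:=2\int_\R G_0(0,0,t)\,dt$.
\end{itemize}
\end{lemma}

\begin{proof}
Fold the region $|y|>|x|$ onto the region $|y|<|x|$ by exchanging $x$ and $y$, then substitute $y=rt/x$. This gives
\[
I(r)=\int_\R h_r(x)\,\frac{dx}{|x|},\qquad h_r(x)=\int_{|t|<x^2/r}\Big[G_r\Big(x,\frac{rt}x,t\Big)+G_r\Big(\frac{rt}x,x,t\Big)\Big]\,dt .
\]
The bracket is at most $Ce^{-|x|}/(1+t^2)$, so limits may be taken under the integral defining $h_r$.

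(i) For fixed $x\ne0$, $h_r(x)\to\int_\R(G_0(x,0,t)+G_0(0,x,t))\,dt$. On the domain of integration $|rt/x|<|x|$, so \eqref{eq:dome} gives $h_r(x)/|x|\le Ce^{-|x|}$. The claim follows by dominated convergence.

(ii) We have $h_r(x)\le Ce^{-|x|}$ and $h_r(x)\le Cx^2/r$, so the ranges $|x|\ge1$ and $|x|\le\sqrt r$ contribute $O(1)$ to $I(r)$. On the remaining range set $x=\pm r^\theta$:
\[
I(r)=|\ln r|\int_0^{1/2}\big(h_r(r^\theta)+h_r(-r^\theta)\big)\,d\theta+O(1).
\]
For fixed $\theta\in(0,\frac12)$ we have $x\to0$, $r/x\to0$ and $x^2/r\to\infty$, hence $h_r(\pm r^\theta)\to L$. As $h_r$ is uniformly bounded, the integral in $\theta$ tends to $L$.
\end{proof}

\end{document}
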